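\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bJs}{\mathbf J^\star}

\title{On lines on non-$K3$ quartics with isolated double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Degtyarev and Rams proved that twenty is the largest number of lines on a
non-$K3$ complex quartic surface whose singularities are isolated double
points. We give a short elementary proof, which works directly with the
equation of the surface and does not resolve its singularities. In the
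principal case, the lines give rise to a binary code of length nine and
minimal distance at least four.
\end{abstract}

\section{Introduction}

A smooth complex quartic surface has at most $64$ lines
\cite{Segre,RS,DIS}, and a singular $K3$-quartic has at most $52$
\cite{DR-K3}. Quartics with an isolated non-simple double point form three
families \cite{D,Wall}, called the $\bX$-, $\bJs$-, and $\bJ$-series in
\cite{DR}. For these families, Gonz\'alez-Alonso and Rams \cite{GR} obtained
the bounds $20$, $27$, and $48$, respectively, and showed that the first is
attained. Degtyarev and Rams lowered the other two and arrived at the following
result \cite[Theorem~1.1]{DR}, of which we give a new proof.

\begin{theorem}[see \S\ref{s.proof}]\label{th.main}
The number of lines on a non-$K3$ quartic $S\subset\PP^3(\CC)$, all of whose
singularities are isolated double points, does not exceed $20$. The value $20$
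is attained.
\end{theorem}

The proof in \cite{DR} takes place on the minimal resolution of $S$. It uses
the classification \cite{D} of the possible sets of singularities, separates
rational and irrational quartics, and computes the second Betti number from the
exceptional divisors, type by type. Then it applies the Hodge index theorem and
an inequality of Elkies. The $\bX$-series and the sharpness are quoted
from~\cite{GR}.

Our proof needs neither the classification nor the resolution. Its external
inputs are B\'ezout's theorem and the standard test for a double point to be
simple. The main new step concerns the $\bJ$-series. Such a quartic is
birationally a conic bundle whose discriminant has degree~$9$. Each line divides
the nine roots into two groups, and two lines agree on at most five roots,
because the agreements are roots of a nonzero polynomial of degree at most~$5$.
No more than twenty binary words can have this property. The $\bJs$-series is
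settled by a single application of B\'ezout's theorem. For the sharpness we use
the quartic
\[
2(wz+x^2)^2=x^4+y^4+z^4,
\]
whose lines and singularities are found by hand.

The normal forms and the argument for the $\bX$-series are essentially those of
\cite{GR}, and the bound on binary codes is due to Best, Brouwer, MacWilliams,
Odlyzko, and Sloane \cite{B+}. We include proofs of all three. In each series
we prove only the bound $20$ required by Theorem~\ref{th.main}. The further
results of \cite{DR}, such as the bounds $12$ and $16$ for $\bJs$ and $\bJ$ or
the description of the extremal surfaces, are not treated here.

\subsection*{Contents of the paper}
In \S\ref{S.geometry} we find the three normal forms and show that the number
of lines is finite. In \S\ref{S.bounds} we count the lines in each series,
discuss the example, and deduce Theorem~\ref{th.main}.

\begin{convention}
The ground field is $\CC$, and $S=\{F=0\}$ is a quartic as in
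Theorem~\ref{th.main}. Since the singularities are isolated, $F$ is
irreducible. As usual, \emph{non-$K3$} means that $S$ has a singular point $O$
which is not simple, i.e., not of type $\mathbf A$, $\mathbf D$, or
$\mathbf E$. We fix one such point.
\end{convention}

\section{Geometry of quartics with a non-simple double point}\label{S.geometry}

\subsection{The normal forms}

We recall the test for simple singularities (see \cite[\S16]{AGV}). An isolated
double point of a surface in $\CC^3$ is of type $\mathbf A$ if the quadratic
part of its equation has rank at least~$2$. Suppose that the equation is
\begin{equation}\label{eq.local}
u^2=G(x,y)+R(x,y,u),
\end{equation}
where $G$ is a cubic form and $R$ has order at least~$4$. If $G$ is neither
zero nor a cube, the point is of type $\mathbf D$. If $G=y^3$ and one of the
monomials $x^4$, $x^3y$, $x^5$ occurs in $R(x,y,0)$, it is of type $\mathbf E$.
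(The test is usually stated for $R$ independent of~$u$. Passing to that form
changes $R(x,y,0)$ only in order $6$ and higher.)

\begin{lemma}[cf.\ \cite{D,Wall} and {\cite[\S2]{GR}}]\label{lem.forms}
There are coordinates $(x:y:z:w)$ such that $O=(0:0:0:1)$ and
\begin{equation}\label{eq.F}
F=(wz+Q)^2-wG-H,
\end{equation}
where $Q$, $G$, $H$ are forms in $x,y,z$ of degrees $2$, $3$, $4$ satisfying
one of the following conditions. Here, $I$ is the ideal $(y,z)$ and
$\delta,\varepsilon$ are nonzero constants.
\begin{itemize}
\item The $\bX$-series: $G=0$.
\item The $\bJs$-series: $G=y^3$, \ $Q\in I$, \ $H\in\delta x^3z+I^2$.
\item The $\bJ$-series: $G=y^3$, \ $Q\in\varepsilon x^2+I$, \ $H\in I^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $F=w^2F_2+wF_3+F_4$ with $F_i\in\CC[x,y,z]$. As $O$ is not of type
$\mathbf A$, we can take $F_2=z^2$. Writing $F_3=2zQ-G(x,y)$ and completing the
square, we get \eqref{eq.F}. In the chart $w=1$, the functions $x$, $y$,
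$u:=z+Q$ are local coordinates at~$O$, and $S$ is given by \eqref{eq.local}
with $R=H$. As $O$ is not of type $\mathbf D$, either $G=0$ or we can take
$G=y^3$.

In the latter case, let $\varepsilon$ be the coefficient of $x^2$ in $Q$ and
$\delta$ that of $x^3z$ in~$H$. For $u=0$ we have $z=-Q(x,y,0)+\dots$, so that
\[
R(x,y,0)=H(x,y,0)-Q(x,y,0)\,\frac{\partial H}{\partial z}(x,y,0)
+(\text{terms of order}\ge6).
\]
As $O$ is not of type $\mathbf E$, the monomials $x^4$, $x^3y$ do not occur
in~$H$, and $\varepsilon\delta=0$. Finally, $\varepsilon=\delta=0$ would give
$F\in I^2$, making $S$ singular along a line.
\end{proof}

Note that $F(x,y,1,w)$ is monic of degree $2$ in~$w$. Therefore,
\begin{equation}\label{eq.O}
\text{every line on $S$ through $O$ lies in the plane $z=0$.}
\end{equation}

\subsection{Finiteness of the number of lines}

We use B\'ezout's theorem in the following form. Let a finite subset of $\CC^2$
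or $\PP^2$ be defined by equations of degree at most~$n$, one of which is
nontrivial and has degree~$m$. Then it has at most $mn$ points. Indeed, in an
affine chart containing the set, a general linear combination of the equations
is coprime to the chosen one. The next lemma is well known.

\begin{lemma}\label{lem.finite}
Each singular point of $S$ lies on at most $8$ lines of~$S$. The total number
of lines on $S$ is finite.
\end{lemma}

\begin{proof}
Put the singular point at $(0:0:0:1)$, so that $F=w^2F_2+wF_3+F_4$ with
$F_2\ne0$. The lines through it correspond to the common zeros of
$F_2,F_3,F_4$ in $\PP^2$. These forms have no common factor, hence at most
$2\cdot4$ common zeros.

Now let $\ell=\{x=w=0\}$, in suitable coordinates, be a line in the smooth
locus of~$S$. Then $F\equiv xf+wg\bmod(x,w)^2$ for coprime cubic forms
$f,g\in\CC[y,z]$. A nearby line is given by $x=\xi$, $w=\omega$, where
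$\xi,\omega$ are linear forms in $y,z$. The condition that it lie on $S$ has
linear part $\xi f+\omega g=0$, which has only the zero solution for degree
reasons. Thus, $\ell$ is an isolated point of the algebraic set of lines
on~$S$, and there are finitely many such points.
\end{proof}

\section{Bounds on the number of lines via equations}\label{S.bounds}

From now on, $F$ is as in Lemma~\ref{lem.forms}. Lines not contained in the
plane $z=0$ are described in the affine chart $z=1$.

\subsection{The $\bX$-series}

\begin{lemma}[{see \cite[Proposition~3.2]{GR}}]\label{lem.X}
A quartic in the $\bX$-series has at most $20$ lines.
\end{lemma}

\begin{proof}
Since $F(x,y,0,w)$ does not depend on~$w$, the plane $z=0$ cuts $S$ in at most
four lines, all through~$O$. Each of the remaining lines meets one of them,
and does so away from $O$ by \eqref{eq.O}. It suffices to show that at most
four of the remaining lines meet a given one. After a linear change of $x,y$,
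the latter is $x=z=0$. The lines in question are then $x=a$, $w=c+dy$, and
\[
F(a,y,1,w)=w^2+(q_0y^2+q_1y+q_2)w+h_1y^3+h_2y^2+h_3y+h_4,
\]
where $q_i,h_i\in\CC[a]$ have degree at most~$i$. Such a line lies on $S$ if
and only if
\begin{align*}
q_0d+h_1&=0, & q_0c+d^2+q_1d+h_2&=0,\\
2cd+q_1c+q_2d+h_3&=0, & c^2+q_2c+h_4&=0.
\end{align*}
If $q_0\ne0$, the first row expresses $d$ and $c$ as polynomials in $a$ of
degrees at most $1$ and~$2$. The second row becomes a pair of equations in $a$
of degree at most~$4$, not both trivial by Lemma~\ref{lem.finite}. This leaves
at most four lines.

If $q_0=0$, the polynomial $h_1$ is nonzero, as otherwise $F\in(x,z)^2$. Hence,
there is at most one value of~$a$, and the quadratic equation $F(a,y,1,w)=0$
has at most two solutions $w\in\CC[y]$.
\end{proof}

\subsection{The $\bJs$-series}

The weights used below are those of a del Pezzo surface of degree~$1$. For the
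related problem of concurrent exceptional curves on smooth surfaces of this
kind, see \cite{vLW}.

\begin{lemma}\label{lem.Js}
A quartic in the $\bJs$-series has at most $20$ lines.
\end{lemma}

\begin{proof}
We have $F(x,y,0,w)=y^2(k-wy)$ for a quadratic form $k(x,y)$, and $k-wy$ is
irreducible unless it is divisible by~$y$. So, at most two lines lie in the
plane $z=0$. Let $N$ be the number of the other lines.

For fixed~$y$, the polynomial $f:=F(x,y,1,w)$ is a cubic in $x,w$ with leading
form $-\delta x^3$. If $y$ were constant along one of our $N$ lines, $x$ would
therefore be constant too, contrary to \eqref{eq.O}. Thus, these lines have the
form
\[
x=a+by,\qquad w=c+dy.
\]
Give weight $1$ to $y,b$, weight $2$ to $x,a,d$, and weight $3$ to $w,c$. Then
$f$ has weighted degree at most~$6$. Its restriction to the line is
$\sum_{i=0}^4f_iy^i$, where $f_i\in\CC[a,b,c,d]$ has weighted degree at most
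$6-i$. By \eqref{eq.F},
\[
f_4=-d+k(b,1),\qquad f_3=-c+(\text{a polynomial in }a,b,d).
\]
Use $f_4=f_3=0$ to eliminate $d$ and~$c$; this does not raise the weighted
degrees. The $N$ lines become the common zeros $(a,b)$ of three polynomials of
weighted degree at most~$6$. By Lemma~\ref{lem.finite}, we can pick
$a_0\in\CC$ distinct from the first coordinates of all these zeros.
Substituting $a=a_0+t^2$, we get three polynomials in $t,b$, of ordinary degree
at most~$6$, with exactly $2N$ common zeros. By B\'ezout's theorem,
$2N\le36$, so that $N+2\le20$.
\end{proof}

\subsection{The $\bJ$-series}

The \emph{distance} between two words $\sigma,\tau\in\{\pm1\}^9$ is the number
of positions in which they differ. If it is $m$, the dot product
$\sigma\cdot\tau$ is $9-2m$. The proof of the next lemma is a compact form of
the linear programming argument of \cite{B+}. The same quadratic polynomial
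underlies Elkies' inequality as applied in \cite[\S2.3]{DR}.

\begin{lemma}[see \cite{B+}]\label{lem.code}
A subset of $\{\pm1\}^9$ with all pairwise distances at least $4$ has at most
$20$ elements.
\end{lemma}

\begin{proof}
Suppose that there are $21$ such words. Adjust the last entry of each so that
the product of its entries is~$1$. The distances are now even and at least~$3$,
so $\sigma\cdot\tau\in\{1,-3,-7\}$ for $\sigma\ne\tau$. Given~$\sigma$, the
value $-7$ occurs at most once, as two words at distance $1$ from $-\sigma$ are
at distance $2$ from each other. Summing over all ordered pairs, including
$\sigma=\tau$, we get
\[
T:=\sum_{\sigma,\tau}(\sigma\cdot\tau-1)(\sigma\cdot\tau+3)
\le21\,(96+32)=2688.
\]
On the other hand, $\sum_\sigma\sigma_i\sigma_j$ equals $21$ for $i=j$ and is
odd for each of the $72$ pairs $i\ne j$. This gives the contradiction
\[
T=\sum_{i,j}\Bigl(\sum_\sigma\sigma_i\sigma_j\Bigr)^2
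+2\Bigl|\sum_\sigma\sigma\Bigr|^2-3\cdot21^2
\ge6\cdot21^2+72=2718.\qedhere
\]
\end{proof}

Wall observed that the planes through the line $y=z=0$ cut a quartic of the
$\bJ$-series in a pencil of rational curves (see \cite[\S2]{GR}). The word that
we attach to a line is an algebraic version of the standard device of recording
which component of each degenerate fiber is met by a section. This version
allows the discriminant to have multiple roots.

\begin{lemma}\label{lem.J}
A quartic in the $\bJ$-series has at most $20$ lines.
\end{lemma}

\begin{proof}
On the line $L:=\{y=z=0\}$ we have $F=\varepsilon^2x^4$, so $L\cap S=\{O\}$.
A line on $S$ through $O$ would satisfy $z^2=2zQ-y^3=0$ and thus coincide
with~$L$. Hence, every line on $S$ is disjoint from~$L$, and along it $x$ and
$w$ are polynomials in $y$ of degree at most~$1$.

In the chart $z=1$, replace the coordinate $w$ with $v:=w+Q-\frac12y^3$. The
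equation of $S$ becomes $v^2=\frac14y^6-y^3Q+H$, that is,
\begin{equation}\label{eq.conic}
v^2=Ax^2+2Bx+C,
\end{equation}
where $A,B,C\in\CC[y]$ and $\deg A=3$, $\deg B\le4$, $\deg C=6$. Thus,
$\Delta:=B^2-AC$ has degree~$9$. Each line is determined by a solution
$(x,v)\in\CC[y]^2$ of \eqref{eq.conic} with
\begin{equation}\label{eq.degrees}
\deg x\le1,\qquad\deg\bigl(v+\tfrac12y^3\bigr)\le2.
\end{equation}

Suppose first that $A,B,C$ have a common root~$y_0$. Then \eqref{eq.conic}
reads $v^2=(y-y_0)g(x,y)$ with $\deg_xg\le2$. The points $v=y-y_0=g=0$ are
singular on~$S$; hence, they are finite in number, and so there are at most
two. Along a line, $v$ vanishes at $y_0$, so that $v^2$ is divisible by
$(y-y_0)^2$ and $g$ vanishes at $y_0$ as well. Thus, each line passes through
one of these points, and there are at most $16$ lines by
Lemma~\ref{lem.finite}.

Now suppose that $A,B,C$ have no common root. Then there are $r,s\in\CC[y]$
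with
\[
r^2\equiv A,\qquad rs\equiv B,\qquad s^2\equiv C\pmod\Delta.
\]
Indeed, by the Chinese remainder theorem it suffices to find $r,s$ in each ring
$\CC[y]/(y-y_0)^n$, where $y_0$ is an $n$-fold root of~$\Delta$. In this ring
$B^2=AC$, so $A$ or $C$ is a unit, and every unit is a square. Take
$r=\sqrt A$, $s=B/r$ in the first case and $s=\sqrt C$, $r=B/s$ in the second.

Let $y_1,\dots,y_9$ be the roots of~$\Delta$, listed with multiplicities. For a
line $(x,v)$, put $\lambda_\pm:=v\pm(rx+s)\in\CC[y]$. By \eqref{eq.conic},
$\Delta$ divides $\lambda_+\lambda_-$. Distributing the nine linear factors of
$\Delta$ between $\lambda_+$ and $\lambda_-$, choose a word
$\sigma\in\{\pm1\}^9$ such that
\[
\prod_{\sigma_i=+1}(y-y_i)\ \text{ divides }\ \lambda_+,\qquad
\prod_{\sigma_i=-1}(y-y_i)\ \text{ divides }\ \lambda_-.
\]
Let $(x',v')$ be another line, with the corresponding $\lambda'_\pm$
and~$\sigma'$. The product $\prod_{\sigma_i=\sigma'_i}(y-y_i)$ divides both
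$\Delta$ and $(\lambda_+-\lambda'_+)(\lambda_--\lambda'_-)$. Since
$r^2\equiv A\bmod\Delta$, it also divides
\[
P:=(v-v')^2-A\,(x-x')^2.
\]
We have $P\ne0$, because $\deg A$ is odd and $(x,v)\ne(x',v')$, and
$\deg P\le5$ by \eqref{eq.degrees}. Therefore, $\sigma$ and $\sigma'$ agree in
at most five positions, i.e., their distance is at least~$4$. By
Lemma~\ref{lem.code}, there are at most $20$ lines.
\end{proof}

\subsection{A quartic with twenty lines}

A quartic attaining the bound was found in \cite[\S3]{GR}, where its singular
locus is computed by means of a Gr\"obner basis. The following one, built from
bitangents of the Fermat quartic curve, is easier to check.

\begin{example}\label{ex.20}
Let $F=2u^2-x^4-y^4-z^4$, where $u:=wz+x^2$. The singular points satisfy
\[
zu=0,\qquad wu=z^3,\qquad 2xu=x^3,\qquad y^3=0.
\]
The first two equations give $z=0$; then $u=x^2$, and the last two give
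$x=y=0$. So, $O=(0:0:0:1)$ is the only singular point. Its local equation is
$2u^2=x^4+y^4+(u-x^2)^4$; hence, it is a double point of the non-simple
type~$\bX_9$.

The surface contains the four lines $z=0$, $x^4=y^4$. By Candido's identity
\[
x^4+y^4+(x+y)^4=2(x^2+xy+y^2)^2,
\]
with $\alpha y$ in place of~$y$, it also contains the sixteen further lines
\[
\beta z=x+\alpha y,\qquad w=\alpha\beta y,\qquad\text{where }
\alpha^4=\beta^4=1.
\]
\end{example}

\subsection{Proof of Theorem~\ref{th.main}}\label{s.proof}

By Lemma~\ref{lem.forms}, the quartic belongs to one of the three series. The
bound is given by Lemmata~\ref{lem.X}, \ref{lem.Js}, and~\ref{lem.J}, and it is
attained in Example~\ref{ex.20}.\qed

\end{document}
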